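\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathrm E}
\newcommand{\ii}{\mathrm i}

\title{Quaternary code designs outperform all regular designs\\ by unbounded margins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two-level designs obtained from quaternary codes (QC) can have larger
resolution than regular designs of the same size, but the gains proved so far
are bounded by a small constant. We show that the gain is unbounded. For every
$j\ge2$ and $q=4^j$, the $2^{q-4j}$ design given by the quaternary Preparata
code has larger resolution than every regular $2^{q-4j}$ design, and the
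difference is at least a constant times $\log q$. Equivalently, every Kerdock
code has larger minimum distance than all binary linear codes of its length and
size, by a margin that tends to infinity. We also show that, at resolution six
in $N=2^{4j}$ runs, a QC design accommodates at least $(N^{1/4}-12)/18$ more
factors than any regular design. The proofs combine moment inequalities with a
divisibility property of the wordlengths of a regular design.
\end{abstract}

\section{Introduction and preliminaries}\label{sec1}

A two-level fractional factorial design is \emph{regular} if it is specified by
a defining relation, and \emph{nonregular} otherwise. The basic measure of its
quality is the resolution, introduced for regular designs in \cite{BH} and
extended to all designs in \cite{DT}. Nonregular designs have a more
complicated aliasing pattern, so it is natural to ask how much can be gained by
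using them when the numbers of runs and factors are held fixed. Surveys of the
subject are given in \cite{HSS,XPW}.

Quaternary codes (QC) are a main source of good nonregular designs whose run
size is a power of two. Hammons et al.\ \cite{HKCSS} showed that the Kerdock
codes, and a version of the Preparata codes, are binary images of such codes.
The statistical study of QC designs began with \cite{Xu,XW}. Optimal quarter
fractions were found by Phoa and Xu \cite{PX}, and Zhang, Phoa, Mukerjee and Xu
\cite{ZPMX} developed a trigonometric method for one-eighth and one-sixteenth
fractions. They raised the problem of understanding more highly fractionated QC
designs, which was taken further in \cite{MT,Phoa}. In \cite{PX,ZPMX}, the
optimal QC design often has larger resolution than the best regular design, but
the difference is always less than one.

Whether the difference can be large is a question about \emph{all} regular
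designs, or equivalently about all binary linear codes, and little has been
proved about it. Kiermaier, Wassermann and Zwanzger \cite{KWZ} list the
quaternary codes whose images are known to beat every linear code. Their list
consists of eleven individual codes and one infinite family, the Preparata
codes, for which the result is due to Brouwer and Tolhuizen \cite{BT}. The
margin in minimum distance guaranteed there is never more than two. The Kerdock
codes appear only at lengths 16 and 64. They are better than all \emph{known}
linear codes \cite{HKCSS}, and are sometimes described as better than all
linear codes, but we know of no earlier proof of this for the whole family.

The present paper proves that every Kerdock code is better than all linear
codes, and that the margin tends to infinity. Hence there is no bound on the
amount by which the resolution of a QC design can exceed that of the best
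regular design of the same size. Linear programming bounds \cite{Del} cannot
give such a result on their own, because they apply equally to nonregular
designs. We use them only to show that a competing regular design would have
nearly all its wordlengths close to two values. A divisibility property of
subgroups of the defining relation then rules this out. The idea of using
divisibility in this way goes back to Nyberg's bound for vectorial bent
functions \cite{Nyb}. What is needed here is a version that tolerates errors.

Section~\ref{sec2} describes the designs and states the results on resolution.
Section~\ref{sec3} shows that, at resolutions five and six, the gain in the
number of factors grows as a power of the run size. Section~\ref{sec4} concerns
run size, and Section~\ref{sec5} lists what remains open. The longer proofs are
in the Appendix.

We end this section with definitions. Let $D$ be a design with $N$ runs and $q$
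factors, written as an $N\times q$ matrix with entries $\pm1$. For a nonempty
set $S$ of columns, let $J(S)$ be the sum over all runs of the product of the
entries in these columns. The set $S$ is a \emph{word} if $J(S)\ne0$. If $r$ is
the smallest length of a word, the \emph{resolution} of $D$ is \cite{DT}
\[
R(D)=r+1-\max_{\#S=r}|J(S)|/N .
\]
Thus $r\le R(D)<r+1$. For a regular $2^{q-k}$ design, the words and the empty
set form a binary linear code of length $q$ and dimension $k$, and $R(D)$ is
its minimum distance. Every such code arises in this way.

Let $V$ be a vector space over $\F_2$ with $M$ elements, and write
$\chi_s(v)=(-1)^{s'v}$ for its characters. For a function $f$ on $V$, put
\[
\E f=M^{-1}\sum_{v\in V}f(v),\qquad \hat f(s)=\E(f\chi_s).
\]
We call $f$ \emph{positive definite} if $\hat f(s)\ge0$ for all $s$. Sums and
products of such functions are positive definite, and so have nonnegative mean.
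A \emph{character sum of length $n$} is a function
$\theta=\chi_{s_1}+\cdots+\chi_{s_n}$, where the $s_i$ need not be distinct or
nonzero. Expanding its powers shows that
\begin{equation}\label{eq:mom}
\theta,\quad \theta^2-n,\quad \theta^3-(3n-2)\theta
\quad\text{are positive definite, and}\quad \E\theta^4\ge3n^2-2n .
\end{equation}
These are the moment inequalities that underlie the bounds in \cite{Del,Sid}.

\section{Quaternary code designs of high resolution}\label{sec2}

\subsection{The designs}\label{sec21}

A QC of length $n$ is a subgroup $C$ of $Z_4^n$. Its dual $C^\perp$ consists of
the vectors $c$ with $c'a=0 \pmod 4$ for all $a\in C$. The symbols $0,1,2,3$
have Lee weights $0,1,2,1$, and the Lee weight of a vector is the sum of those
of its entries. As in \cite{ZPMX}, the QC design given by $C$ has one run for
each codeword, obtained by replacing each symbol $\alpha$ with the pair
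\begin{equation}\label{eq:gray}
\Bigl(\sqrt2\sin\bigl(\tfrac\pi4+\tfrac\pi2\alpha\bigr),\
\sqrt2\cos\bigl(\tfrac\pi4+\tfrac\pi2\alpha\bigr)\Bigr).
\end{equation}
The following fact is well known \cite{HKCSS,XW}.

\begin{lemma}\label{lem:lee}
The resolution of the design given by $C$ is at least the minimum nonzero Lee
weight of $C^\perp$.
\end{lemma}

\begin{proof}
Let $\ii=\sqrt{-1}$. Each entry of \eqref{eq:gray} is a linear combination of
$\ii^{\alpha}$ and $\ii^{-\alpha}$, and the product of the two entries is
$\ii^{2\alpha}$. Hence a product of $t$ distinct columns, as a function of the
codeword $a$, is a linear combination of functions $\ii^{c'a}$ with $c$ of Lee
weight $t$. Such a function sums to zero over $C$ unless $c\in C^\perp$.
\end{proof}

Throughout the rest of the paper, $j\ge2$ is an integer and
\begin{equation}\label{eq:par}
\lambda=2^j,\qquad q=\lambda^2=4^j,\qquad
r_j=\tfrac12(q-\lambda)=2^{2j-1}-2^{j-1}.
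\end{equation}
We use these results from \cite[Sections IV and V]{HKCSS}. The quaternary
Kerdock code of length $q/2$ has $2^{4j}$ codewords, has minimum Lee weight
$r_j$, and contains $(2,\ldots,2)$. Its dual, the quaternary Preparata code,
has $2^{q-4j}$ codewords and minimum Lee weight $6$.

Let $D_j$ be the design given by the Preparata code and $D_j^*$ the design
given by the Kerdock code. By Lemma~\ref{lem:lee}, $D_j$ is a $2^{q-4j}$ design
with
\begin{equation}\label{eq:RD}
R(D_j)\ge r_j,
\end{equation}
while $D_j^*$ has $2^{4j}$ runs, $q$ factors and resolution at least six.

\subsection{A divisibility property of regular designs}\label{sec22}

Consider a regular $2^{q-k}$ design $D$. Let $s_1,\ldots,s_q$ be the columns of
a generator matrix of its code of words, and put
$\theta=\chi_{s_1}+\cdots+\chi_{s_q}$ on $V=\F_2^k$. The word indexed by
$v\ne0$ has length $\{q-\theta(v)\}/2$. Hence
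\begin{equation}\label{eq:res}
R(D)=r_j-\Delta/2,\qquad\text{where }\ \max_{v\ne0}\theta(v)=\lambda+\Delta .
\end{equation}

For a character sum $\theta$ of any length, let $e(v)$ be $\theta(v)/\lambda$
minus a nearest odd integer. Thus $|e|\le1$. If $\theta$ has length $q$, then
$\theta(0)/\lambda=\lambda$ is even, so that $|e(0)|=1$. The next lemma shows
that this single value prevents $e$ from being very small elsewhere.

\begin{lemma}\label{lem:div}
Let $\theta$ be a character sum on $V$.
\begin{enumerate}
\item[\textup{(i)}] For every linear map $A:\F_2^{j+1}\to V$ and every
$a\in V$, the sum $\sum_{p\in\F_2^{j+1}}e(a+Ap)$ is an even integer.
\item[\textup{(ii)}] $e(0)^2\le(4\lambda-1)\,\E e^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For each $s$, the sum $\sum_p\chi_s(a+Ap)$ is $0$ or $\pm2\lambda$. Hence
$\sum_p\theta(a+Ap)/\lambda$ is an even integer. So is any sum of $2\lambda$
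odd integers.

(ii) Choose $A$ and $a$ independently and uniformly at random, and put
\begin{equation}\label{eq:XY}
X=\sum_pe(a+Ap),\qquad Y=\sum_{p\ne0}e(Ap).
\end{equation}
By (i), both $X$ and $Y+e(0)$ are even integers. Therefore $|X-Y|\ge|e(0)|$.
The $4\lambda-1$ arguments of $e$ in \eqref{eq:XY} are the images of the
nonzero vectors of $\F_2^{j+2}$ under a uniformly random linear map. Any two of
these vectors are linearly independent, so the images are uniform and pairwise
independent. The expected value of $(X-Y)^2$ is thus
\[
(4\lambda-1)\{\E e^2-(\E e)^2\}+(\E e)^2\le(4\lambda-1)\,\E e^2. \qedhere
\]
\end{proof}

Pairwise independence on a random subspace is used in a similar way in the
testing of Reed--Muller codes \cite{AKKLR}.

\subsection{Comparison of resolutions}\label{sec23}

\begin{theorem}\label{thm1}
For every $j\ge2$, every regular $2^{q-4j}$ design has resolution less than
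$r_j$. That is, no binary linear code has the length, size and minimum distance
of a Kerdock code.
\end{theorem}

\begin{proof}
For $j=2$, the Kerdock and Preparata parameters coincide and the result is in
\cite{BT}. Let $j\ge3$, so that $\lambda\ge8$. Suppose that a regular
$2^{q-4j}$ design has resolution at least $r_j$. Then $M=q^2$, and
$\theta(v)\le\lambda$ for $v\ne0$ by \eqref{eq:res}. Consider
\[
G=(\theta^2-q)(\theta+\lambda)(\theta+q)^2 .
\]
Expand $G$ in the variables $z_i=\chi_{s_i}$, using only the relations
$z_i^2=1$. All coefficients are nonnegative, and every monomial has mean $0$ or
$1$ on $V$. So $\E G$ is at least the constant term. This term is the
expectation of $G$ when the $z_i$ are independent random signs, namely
$2q(q-1)(2q+\lambda)$. The value of $G$ at $v=0$ is $4q^3(q-1)(q+\lambda)$.
Hence
\[
-\sum_{v\ne0}G(v)\le2\lambda q^3(q-1).
\]
Writing $u=\theta/\lambda$ and dividing by $\lambda q^3$, we get
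\begin{equation}\label{eq:W}
\sum_{v\ne0}W(u(v))\le2q-2,\qquad\text{where }\ W(u)=(1-u)(1+u)^2(1+u/\lambda)^2 .
\end{equation}

We claim that $e^2\le W(u)$ whenever $1-\lambda\le u\le1$. For $0\le u\le1$, we
have $W(u)\ge1-u=|e|$. For $-2\le u\le0$, we have
$W(u)=e^2(1-u)(1+u/\lambda)^2$. The factor multiplying $e^2$ is log-concave and
at least $1$ at both endpoints, hence throughout the interval. On
$[1-\lambda,-2]$, $W$ itself is log-concave, with $W(-2)\ge27/16$ and
$W(1-\lambda)=(\lambda-2)^2/\lambda\ge1$. So $W\ge1\ge e^2$ there, and the
claim follows.

At most one $v$ has $u(v)<1-\lambda$. Indeed, two such words would each be
longer than $q-\lambda/2$, and their product would be a word of length less
than $\lambda<r_j$. Allowing $1$ for this $v$ and $1$ for $v=0$, we obtain
$\sum_ve(v)^2\le2q$ from \eqref{eq:W}. Thus $\E e^2\le2/\lambda^2$, and
Lemma~\ref{lem:div}(ii) gives $1<8/\lambda$. This is a contradiction.
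\end{proof}

\begin{example}
With $j=4$, the QC design $D_4$ is a $2^{256-16}$ design of resolution at least
$120$. By Theorem~\ref{thm1}, no regular design of this size reaches $120$;
that is, there is no binary linear $[256,16,120]$ code.
\end{example}

We now present the main result.

\begin{theorem}\label{thm2}
There is an absolute constant $c>0$ such that, for every $j\ge2$, every regular
$2^{q-4j}$ design $D$ satisfies
\[
R(D)\le r_j-cj\le R(D_j)-cj .
\]
That is, the minimum distance of the Kerdock code of length $4^j$ exceeds that
of every binary linear code of the same length and size by at least $cj$.
\end{theorem}

The proof is given in the Appendix. The argument for Theorem~\ref{thm1} does
not extend to it. Once $\Delta>0$ in \eqref{eq:res}, the moment inequalities
allow $\E e^2$ to be of order $\Delta/\lambda$, and Lemma~\ref{lem:div}(ii)
gives no contradiction. We show instead that if $\Delta$ is small, then $D$ has
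a word containing nearly all the factors. This bounds the other wordlengths
from above as well as from below, and forces $|e|$ to be dominated by a
function with very little additive structure. In that case $\exp(\pi\ii X)$ and
$\exp(\pi\ii Y)$, with $X$ and $Y$ as in \eqref{eq:XY}, have almost the same
expectation. But by Lemma~\ref{lem:div}(i) they are identically $1$ and $-1$.

\section{Quaternary code designs of resolution five and six}\label{sec3}

The design $D_j^*$ accommodates $4^j$ factors at resolution six in $2^{4j}$
runs. If we keep the runs in which the first factor is at level $1$ and delete
that factor, we obtain a design with $4^j-1$ factors and resolution at least
five in $2^{4j-1}$ runs. By Rao's bound \cite{HSS}, no design has more factors
at these run sizes and resolutions. Regular designs are known to fall short
\cite{BT}, but the bounds in \cite{BT,CP} give only a bounded shortfall. The
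next result shows that it is at least of order $N^{1/4}$, where $N$ is the run
size.

\begin{theorem}\label{thm3}
Suppose that there is a regular design with $n$ factors and resolution at least
six in $2^{4j}$ runs, or one with $n-1$ factors and resolution at least five in
$2^{4j-1}$ runs. Then
\[
n\le4^j-\frac{2^j-12}{18}.
\]
\end{theorem}

\begin{proof}
The halving operation just described reduces the first case to the second. In
the second case, index the \emph{runs} by $V=\F_2^{4j-1}$, so that
$M=\lambda^4/2$ and the columns are, up to sign, characters
$\chi_{s_1},\ldots,\chi_{s_{n-1}}$. Put $s_n=0$ and
$\theta=\chi_{s_1}+\cdots+\chi_{s_n}$. The vectors $s_1,\ldots,s_n$ are
distinct and no four of them sum to zero. Therefore
\[
\E\theta^2=n,\qquad \E\theta^4=3n^2-2n,\qquad \tbinom n2\le M-1 .
\]
The last inequality gives $n=\lambda^2-\ell$ with $\ell\ge0$. We may assume
that $\ell\le\lambda$, and then $|e(0)|=1-\ell/\lambda$.

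Put $u=\theta/\lambda$ and $\nu=n/\lambda^2\le1$. Subtracting the term $v=0$
from $\E(u^2-1)^2$, we find
\begin{align*}
M^{-1}\sum_{v\ne0}\{u(v)^2-1\}^2
&=3\nu^2-2\nu\lambda^{-2}-2\nu+1-2(\nu^2-\lambda^{-2})^2\\
&\le(1-\nu)(1-\nu+2\nu^2+2\nu^3)+(4\nu^2-2\nu)\lambda^{-2}\\
&\le(4\ell+2)/\lambda^2 .
\end{align*}
Since $|e|\le\bigl||u|-1\bigr|\le|u^2-1|$ and $e(0)^2/M\le1/\lambda^2$, it
follows that $\E e^2\le(4\ell+3)/\lambda^2$. By Lemma~\ref{lem:div}(ii),
\[
1-2\ell/\lambda\le e(0)^2\le(16\ell+12)/\lambda ,
\]
and so $\ell\ge(\lambda-12)/18$.
\end{proof}

In the terminology of \cite{CP}, Theorem~\ref{thm3} says that a Sidon set in
$\F_2^{4j-1}$ has at most $4^j-(2^j-12)/18$ elements. Table~\ref{tab1} shows
the resulting gains for $D_j^*$.

\begin{table}[ht]
\centering
\caption{Numbers of factors at resolution six}\label{tab1}
\medskip
\begin{tabular}{lccccc}
\hline
Runs & $2^{24}$ & $2^{28}$ & $2^{32}$ & $2^{36}$ & $2^{40}$\\
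Factors in the QC design $D_j^*$ & $2^{12}$ & $2^{14}$ & $2^{16}$ & $2^{18}$ & $2^{20}$\\
Guaranteed gain over every regular design & 3 & 7 & 14 & 28 & 57\\
\hline
\end{tabular}
\end{table}

\section{Results on run size}\label{sec4}

By Theorem~\ref{thm1}, a regular design needs at least twice as many runs as
$D_j$ to reach resolution $r_j$ with $q$ factors. Much more is true if it is
required to share one further feature of $D_j$. Since the Kerdock code contains
$(2,\ldots,2)$, the product of all $q$ columns of $D_j$ is constant. In other
words, $D_j$ lies inside a half fraction of maximum resolution. A regular
design has this property when its defining relation contains the word of
length $q$.

\begin{theorem}\label{thm4}
Let $D$ be a regular $2^{q-k}$ design whose defining relation contains the word
of length $q$.
\begin{enumerate}
\item[\textup{(a)}] If $R(D)\ge r_j$, then $k\le3j+1$. Hence $D$ has at least
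$\sqrt q/2$ times as many runs as $D_j$.
\item[\textup{(b)}] If $k=3j+1+t$ with $1\le t\le j$, then $R(D)\le r_j-ct$,
where $c>0$ is an absolute constant.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $v_0$ index the word of length $q$, so that $\theta(v+v_0)=-\theta(v)$.
Restrict $\theta$ to a complement of $\{0,v_0\}$, which we now call $V$. Then
$M=2^{k-1}$ and, with $\Delta$ as in \eqref{eq:res},
\begin{equation}\label{eq:two}
|\theta(v)|\le\lambda+\Delta\qquad\text{for all nonzero }v\in V.
\end{equation}

We prove (a) here and (b) in the Appendix. Let $\Delta\le0$ and
$u=\theta/\lambda$. For $v\ne0$, we have $|e|=1-|u|\le1-u^2$. Since
$\E u^2\ge1$ and $u(0)=\lambda$, this gives $\sum_{v\ne0}|e(v)|\le\lambda^2-1$.
Suppose that $k\ge3j+2$, so that $M\ge2\lambda^3$. By Lemma~\ref{lem:div}(i),
the sum of $|e|$ over the nonzero vectors of any subspace of dimension $j+1$ is
at least $1$. Averaging over these subspaces yields
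\[
1\le\frac{(2\lambda-1)(\lambda^2-1)}{M-1}<1,
\]
a contradiction.
\end{proof}

The bound in (a) is attained by the code of all functions
$\mathrm{Tr}(\alpha xy+\beta x+\gamma y)+\epsilon$ of $(x,y)\in\F_\lambda^2$,
where $\alpha,\beta,\gamma\in\F_\lambda$ and $\epsilon\in\F_2$. For codes that
contain the first-order Reed--Muller code, (a) is Nyberg's theorem \cite{Nyb}.
For the same codes, (b) gives a quantitative form of that theorem: a function
from $\F_2^{2j}$ to $\F_2^m$ with $j<m\le2j$ has nonlinearity at most
$2^{2j-1}-2^{j-1}-c(m-j)$. See \cite{Car} for this notion and the earlier
bounds on it.

\section{Summary and future work}\label{sec5}

We have shown that the advantage of QC designs over regular designs is not
confined to the fractional part of the resolution, or to a few special sizes.
With the numbers of runs and factors fixed, the gain in resolution is
unbounded. With the number of runs and the resolution fixed, so is the gain in
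the number of factors. The designs concerned are very large, so these are
statements about the limits of regular designs rather than recommendations for
practice.

Two questions remain open. The first is the true order of the gain in
Theorem~\ref{thm2}. Subcodes of the dual of the extended
double-error-correcting BCH code \cite{MS} give regular $2^{q-4j}$ designs of
resolution at least $r_j-2^{j-1}$. The gain therefore lies between orders
$\log q$ and $\sqrt q$. Our method does not go beyond $\log q$, because of the
exponential factor in Lemma~\ref{lemA1} below.

The second is whether the ratio of run sizes in Theorem~\ref{thm4}(a) remains
unbounded when no word of length $q$ is required. The proof that a very long
word exists, in Lemma~\ref{lemA4}, uses $k=4j$ and does not apply to smaller
$k$.

\appendix
\section*{Appendix: Proofs of Theorems \ref{thm2} and \ref{thm4}(b)}
\setcounter{section}{1}
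\setcounter{equation}{0}
\setcounter{lemma}{0}

The argument has two parts. Lemmas~\ref{lemA1} and \ref{lemA2} give a
replacement for Lemma~\ref{lem:div}(ii). Lemmas~\ref{lemA3}--\ref{lemA5} show
that it applies to a regular design whose resolution is close to $r_j$.

\begin{lemma}\label{lemA1}
Let $\Phi$ and $w$ be functions on $V$ with $|\Phi|\le1$ and $|\Phi-1|\le w$,
where $\Phi$ may be complex-valued. Let $P$ be a set of at most $h$ nonzero
vectors in a finite binary vector space $U$, and let $B:U\to V$ be a uniformly
random linear map. Put $\mu=h\,\E w$ and $\gamma=h^2\sum_s|\hat w(s)|^3$. Then
\[
\Bigl|\mathbb E_B\prod_{p\in P}\Phi(Bp)-(\E\Phi)^{\#P}\Bigr|
\le\tfrac13\gamma\exp(2\mu).
\]
\end{lemma}

\begin{proof}
Order $P$ and write $\varphi_p=\Phi(Bp)-1$. Let $\mathcal I$ be the family of
linearly independent subsets of $P$. Let $\mathcal J$ be the family of
dependent subsets that become independent when their last element is removed.
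Expand $\prod_p(1+\varphi_p)$ as a sum over subsets of $P$, and group the
dependent subsets by their shortest dependent initial segment. This gives
\begin{equation}\label{eq:exp}
\prod_{p\in P}\Phi(Bp)=\sum_{I\in\mathcal I}\prod_{p\in I}\varphi_p
+\sum_{J\in\mathcal J}\ \prod_{p\in J}\varphi_p\prod_{p>\max J}\Phi(Bp).
\end{equation}
The first sum has expectation $Z=\sum_{I\in\mathcal I}(\E\Phi-1)^{\#I}$.

In the second sum, the last product has modulus at most $1$. Each
$J\in\mathcal J$ has exactly one nonempty subset $J_0$ with sum zero, and
$\ell=\#J_0\ge3$. The tuple $(Bp)_{p\in J}$ is uniform subject to this one
relation. Since $|\hat w(s)|\le\E w$, we have
\[
\mathbb E_B\prod_{p\in J}w(Bp)=(\E w)^{\#J-\ell}\sum_s\hat w(s)^\ell
\le(\E w)^{\#J-\ell}(\E w)^{\ell-3}\gamma/h^2 .
\]
There are at most $h^{\ell-1}/\ell!$ choices of $J_0$ of size $\ell$. For each,
the sum of $(\E w)^{\#J-\ell}$ over $J\supseteq J_0$ is at most
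$(1+\E w)^h\le\exp(\mu)$. So the expectation of \eqref{eq:exp} differs from $Z$
by at most
\[
\gamma\exp(\mu)\sum_{\ell\ge3}\mu^{\ell-3}/\ell!\le\tfrac16\gamma\exp(2\mu).
\]

Now replace $\Phi$ and $w$ by the constant functions $\E\Phi$ and $\E w$. The
hypotheses still hold, $Z$ and $\mu$ are unchanged, and $\gamma$ does not
increase. Hence $(\E\Phi)^{\#P}$ is also within $\frac16\gamma\exp(2\mu)$
of $Z$.
\end{proof}

\begin{lemma}\label{lemA2}
Let $\theta$ be a character sum of length $q$ on $V$, and let $K\ge1$ and
$1/\lambda\le\eta\le1$. Suppose that $|e|\le f+g$, where $0\le f\le4$, $g\ge0$
and
\[
\E f\le K/\lambda,\qquad \hat f(s)\le K^2\eta/\lambda\ \text{ for all }s\ne0,
\qquad \E g^2\le K^2/\lambda^2 .
\]
Then $K\ge c_0\log(1/\eta)$, where $c_0>0$ is an absolute constant.
\end{lemma}

\begin{proof}
The sum $\sum_s\hat f(s)^3$ is the average of $f(v)f(v')f(v+v')$ over
$v,v'\in V$, and so is nonnegative. Also
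$\sum_s\hat f(s)^2=\E f^2\le4K/\lambda$. Therefore
\[
\sum_s|\hat f(s)|^3\le2\sum_{s:\,\hat f(s)>0}\hat f(s)^3
\le2\Bigl(\frac{K^3}{\lambda^3}+\frac{4K^3\eta}{\lambda^2}\Bigr)
\le\frac{10K^3\eta}{\lambda^2}.
\]
Moreover $\sum_s|\hat g(s)|^3\le(\E g^2)^{3/2}\le K^3\eta/\lambda^2$.

Apply Lemma~\ref{lemA1} with $\Phi=\exp(\pi\ii e)$, $w=\pi(f+g)$, $h=2\lambda$
and $U=\F_2^{j+1}\times\F_2$. Then $\mu\le4\pi K$, and $\gamma=O(K^3\eta)$ by
Minkowski's inequality. By Lemma~\ref{lem:div}(i), the product of $\Phi(Bp)$
over the $h$ vectors of $U$ with last coordinate $1$ equals $1$ for every $B$.
The product over the $h-1$ nonzero vectors with last coordinate $0$ equals
$-1$, because $|e(0)|=1$. Thus $z=\E\Phi$ satisfies
\[
|z^h-1|+|z^{h-1}+1|\le\tfrac23\gamma\exp(2\mu).
\]
On the other hand, $|z^h-z^{h-1}|\le|z-1|\le\E w\le2\pi K\eta$. The triangle
inequality now gives $2\le C\eta K^3\exp(8\pi K)$ for an absolute constant $C$.
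Since $K\ge1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}\textup{(b)}]
Use the space $V$ in \eqref{eq:two}, for which $M=2^t\lambda^3$. By part (a),
$\Delta\ge2$. Put $\delta=\Delta/\lambda$ and $u=\theta/(\lambda+\Delta)$. Let
$f(v)=1-u(v)^2$ for $v\ne0$ and $f(0)=0$, so that $0\le f\le1$. The function
$f$ differs from $1-u^2$ only at $0$, and there by at most $\lambda^2$. By
\eqref{eq:mom}, $u^2$ is positive definite and
$\E u^2\ge(1+\delta)^{-2}\ge1-2\delta$. Hence
\[
\hat f(s)\le\lambda^2/M=2^{-t}/\lambda\ \text{ for }s\ne0,\qquad
\E f\le2\delta+2^{-t}/\lambda\le3\delta .
\]
For $v\ne0$, we have $|e|\le\bigl|(1+\delta)|u|-1\bigr|\le f+\delta$. So we may
take $g=\delta+\mathbf 1_{\{0\}}$, and $\E g^2\le2\delta^2+2/M\le4\delta^2$.
Lemma~\ref{lemA2}, with $K=3\Delta$ and $\eta=2^{-t}$, gives
$3\Delta\ge c_0t\log2$. The result follows from \eqref{eq:res}.
\end{proof}

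For the rest of the Appendix, consider a regular $2^{q-4j}$ design, with
$\theta$ and $\Delta$ as in \eqref{eq:res}. Thus $M=\lambda^4$, and
$\Delta\ge2$ by Theorem~\ref{thm1}. To prove Theorem~\ref{thm2}, we must show
that $\Delta/j$ is bounded away from zero. We may therefore assume that
$\Delta\le j$ and that $j$ exceeds a large absolute constant. All constants
implied by the $O$ notation are absolute. Put
\[
\Lambda=\lambda+\Delta,\qquad\delta=\Delta/\lambda,\qquad
u=\theta/\Lambda,\qquad\sigma=q/\Lambda^2 .
\]
Then $u(v)\le1$ for $v\ne0$, $1\le u(0)\le\lambda$ and
$1-2\delta\le\sigma\le1-\delta$. For $T\ge1$, let $V_T=\{v:u(v)<-T\}$.

\begin{lemma}\label{lemA3}
We have $\E u^2\le\sigma+4\delta$ and, for every $T\ge1$,
\begin{equation}\label{eq:tail}
\sum_{v\in V_T}\{\theta(v)/q\}^4\ge1-O(\delta T).
\end{equation}
\end{lemma}

\begin{proof}
Let $H=(1-u)(1+u)^2=1+u-u^2-u^3$. Since $3q-2\ge\Lambda^2$, \eqref{eq:mom}
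gives $\E u^3\ge\E u$, and so $\E H\le1-\E u^2$. The value of $H$ at $v=0$ is
at least $-2\lambda^3$. Hence
\begin{equation}\label{eq:H}
M^{-1}\sum_{v\ne0}H(v)+(\E u^2-\sigma)\le1-\sigma+2/\lambda\le4\delta .
\end{equation}
Here $H(v)\ge0$ for $v\ne0$, and $\E u^2\ge\sigma$ by \eqref{eq:mom}. So both
terms on the left are at most $4\delta$, which proves the first assertion.

By \eqref{eq:mom}, $\E u^4\ge3-O(\delta)$, and therefore
$\E(u^2-1)^2\ge2-O(\delta)$. The point $v=0$ contributes at most
$\lambda^4/M=1$ to this mean. For nonzero $v\notin V_T$, we have
$(u^2-1)^2=(1-u)H\le(1+T)H$, so these points contribute $O(\delta T)$ by
\eqref{eq:H}. Each $v\in V_T$ contributes at most
$u(v)^4/M\le\{\theta(v)/q\}^4$. This proves \eqref{eq:tail}.
\end{proof}

Let $v_0$ index a longest word, and let $b$ be the number of factors missing
from it. Thus $\theta(v_0)=2b-q$ is the minimum of $\theta$. Split $u=x+y$,
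where
\[
x=\Lambda^{-1}\sum_{i:\,\chi_{s_i}(v_0)=-1}\chi_{s_i},\qquad
y=\Lambda^{-1}\sum_{i:\,\chi_{s_i}(v_0)=1}\chi_{s_i}.
\]
Put $V_0=\{0,v_0\}$ and $d=b/\Lambda$. Then $|y|\le d$ and $|x|\le\lambda$
everywhere, and $y=d$ on $V_0$. Translation by $v_0$ fixes $y$ and changes the
sign of $x$. The inequalities $u(v)\le1$ and $u(v+v_0)\le1$ therefore give
\begin{equation}\label{eq:xy}
|x|+y\le1\qquad\text{outside }V_0 .
\end{equation}
For the same reason, $\E xy=0$. Since $\E x^2\ge(q-b)/\Lambda^2$,
Lemma~\ref{lemA3} yields
\begin{equation}\label{eq:y2}
\E y^2\le b/q+4\delta .
\end{equation}
We write $\E'F=M^{-1}\sum_{v\notin V_0}F(v)$ for any function $F$.

\begin{lemma}\label{lemA4}
$b/q=O(\delta)$.
\end{lemma}

\begin{proof}
We first obtain a crude bound. Take $T=\lambda^{2/3}$ and put
\[
Q=\sum_{v\in V_T}\theta(v)^2=\sum_{i=1}^q\sum_{v\in V_T}\theta(v)\chi_{s_i}(v).
\]
The values of $\theta$ on $V_T$ have a common sign, and the sum of their
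absolute values is at most $Q/(T\Lambda)$. Also $\theta(v+v')\le\Lambda$ for
$v\ne v'$. By the Cauchy--Schwarz inequality,
\[
Q^2\le q\sum_{v,v'\in V_T}\theta(v)\theta(v')\theta(v+v')
\le q^2Q+q\Lambda\Bigl(\frac{Q}{T\Lambda}\Bigr)^2\le q^2Q+\lambda^{-1/3}Q^2 .
\]
So $Q/q^2\le1+O(\lambda^{-1/3})$. By \eqref{eq:tail}, $V_T$ is nonempty, whence
$b<q/2$, and
\[
1-O(\Delta\lambda^{-1/3})\le(1-2b/q)^2\,Q/q^2 .
\]
It follows that $b=O(\Delta\lambda^{5/3})$. In particular $b\le\lambda^{7/4}$.

We now improve this. Let $y_-=\max(-y,0)$. Since $\E y^5\ge0$ and $y\le1$
outside $V_0$,
\[
\E'y_-^5\le\E y^2+2d^5/M\le\E y^2+2b^5/\lambda^9\le3b/q+4\delta ,
\]
where the last step uses \eqref{eq:y2} and $b^4\le\lambda^7$. Take
$T=2\cdot3^6$. For $v\in V_T\setminus V_0$, \eqref{eq:xy} gives $u\ge2y-1$, and
hence $|u|\le3y_-$. At such a point,
\[
(\theta/q)^4=(1+\delta)^4u^4/M\le2|u|^5/(TM)\le y_-^5/(3M).
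\]
Substituting in \eqref{eq:tail}, we get
\[
1-O(\delta)\le(1-2b/q)^4+\tfrac13\E'y_-^5\le1-b/q+\tfrac43\delta ,
\]
and the lemma follows.
\end{proof}

By Lemma~\ref{lemA4} and \eqref{eq:y2}, $d=O(\Delta)$ and $\E y^2=O(\delta)$.
The next lemma squares the latter bound.

\begin{lemma}\label{lemA5}
$\E y^2=O(\delta^2)$ and $d=O(\Delta^2/\lambda)$.
\end{lemma}

\begin{proof}
We may assume that $b>0$. Put $\kappa=1-(q-b)/\Lambda^2$ and $m_n=\E'y^n$. Then
$\delta\le\kappa=O(\delta)$ and $m_2=O(\delta)$. By \eqref{eq:mom},
$m_2\ge d/\Lambda-2d^2/M$, so that
\begin{equation}\label{eq:d}
0<d/\lambda\le2m_2 .
\end{equation}
Since $\E y^n\ge0$, we have $m_n\ge-2d^n/M$ for all $n\ge1$. In view of
\eqref{eq:d} and $d=O(\Delta)$, this gives
\begin{equation}\label{eq:odd}
m_1\ge-O(\lambda^{-2}),\qquad m_3\ge-O(m_2^2),\qquad m_7\ge-O(m_2^2).
\end{equation}

Let $p$ be a polynomial that has nonnegative coefficients and is nonnegative on
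the real line. Both $p(y)$ and $x^2-1+\kappa$ are positive definite, so their
product has nonnegative mean. The two points of $V_0$ contribute at most
$2\lambda^2p(d)/M$ to this mean. Outside $V_0$, we have $x^2\le(1-y)^2$ by
\eqref{eq:xy}. Hence
\begin{equation}\label{eq:p}
\E'\{p(y)(\kappa-2y+y^2)\}\ge-2p(d)/\lambda^2 .
\end{equation}

First take $p(y)=y^2(1+y)^2$. By \eqref{eq:p} and \eqref{eq:d},
\[
m_6-3m_4-2m_3+\kappa(m_2+2m_3+m_4)\ge-O(\Delta^2m_2^2).
\]
Outside $V_0$, we have $2y^4-y^6-y^7=y^4(1-y)(2+2y+y^2)\ge0$, so
$m_6\le2m_4-m_7$. With \eqref{eq:odd}, this gives
$(1-\kappa)(m_4+2m_3)\le\kappa m_2+O(\Delta^2m_2^2)$, and therefore
\begin{equation}\label{eq:m4}
m_4\le\tfrac32\kappa m_2+O(\Delta^2m_2^2).
\end{equation}

Next let $\tau=m_2/(\kappa+m_2)$, so that $0<\tau<1$, and suppose that
$\tau>\kappa$. Taking $p(y)=(\tau+y)^2$ in \eqref{eq:p}, we obtain
\[
-\frac{2(\tau+d)^2}{\lambda^2}\le\tau^2(\kappa+m_2)-4\tau m_2+\kappa m_2+m_4
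-2\tau(\tau-\kappa)m_1-2(1-\tau)m_3 .
\]
The first term on the right equals $\tau m_2$. By \eqref{eq:d}, \eqref{eq:odd}
and \eqref{eq:m4},
\[
\tfrac12\tau m_2\le(3\tau-\tfrac52\kappa)m_2
\le O(\Delta^2m_2^2+\tau^2/\lambda^2).
\]
Divide by $\tau m_2$ and note that $m_2/\tau=\kappa+m_2$ lies between
$1/\lambda$ and $O(\delta)$. The result is
$\frac12\le O(\Delta^2\delta+1/\lambda)$, which is false for large $j$.

Thus $\tau\le\kappa$, that is, $m_2\le\kappa(\kappa+m_2)=O(\delta^2)$. Both
assertions now follow from \eqref{eq:d} and $\E y^2=m_2+2d^2/M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma~\ref{lemA5}, $|y|\le d\le1/4$. Define
\[
f=2\{(1-y)^2-x^2\}\ \text{ outside }V_0,\qquad f=0\ \text{ on }V_0 .
\]
By \eqref{eq:xy}, $0\le f\le4$. The function $f/2$ differs from $1-2y+y^2-x^2$
only on $V_0$, and there by at most $\lambda^2$. Both $y$ and $x^2$ are
positive definite, and every Fourier coefficient of $y^2$ is at most $\E y^2$.
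Hence, by Lemmas~\ref{lemA4} and \ref{lemA5},
\begin{align*}
\tfrac12\hat f(s)&\le\E y^2+2/\lambda^2=O(\delta^2)\qquad\text{for }s\ne0,\\
\tfrac12\E f&\le1-(q-b)/\Lambda^2+\E y^2+2/\lambda^2=O(\delta).
\end{align*}

We have $\theta/\lambda=(1+\delta)(x+y)$. Outside $V_0$, $|x+y|\le3/2$ and
$1-y+|x|\ge3/4$. Comparing $\theta/\lambda$ with whichever of $\pm1$ is nearer
to $x$, we find that, outside $V_0$,
\[
|e|\le\bigl||x|-1\bigr|+|y|+2\delta\le(1-y-|x|)+2|y|+2\delta\le f+2|y|+2\delta .
\]
So $|e|\le f+g$ everywhere, where $g=2|y|+2\delta+\mathbf 1_{V_0}$, and
$\E g^2=O(\delta^2)$ by Lemma~\ref{lemA5}.

The hypotheses of Lemma~\ref{lemA2} therefore hold with $\eta=1/\lambda$ and
$K=C\Delta$, for an absolute constant $C$. We conclude that
$C\Delta\ge c_0j\log2$. The theorem now follows from \eqref{eq:res} and
\eqref{eq:RD}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKKLR}
Alon, N., Kaufman, T., Krivelevich, M., Litsyn, S. and Ron, D. (2005).
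Testing Reed--Muller codes.
\emph{IEEE Trans. Inform. Theory} \textbf{51} 4032--4039.

\bibitem{BH}
Box, G. E. P. and Hunter, J. S. (1961).
The $2^{k-p}$ fractional factorial designs. I.
\emph{Technometrics} \textbf{3} 311--351.

\bibitem{BT}
Brouwer, A. E. and Tolhuizen, L. M. G. M. (1993).
A sharpening of the Johnson bound for binary linear codes and the nonexistence
of linear codes with Preparata parameters.
\emph{Des. Codes Cryptogr.} \textbf{3} 95--98.

\bibitem{Car}
Carlet, C. (2021).
\emph{Boolean Functions for Cryptography and Coding Theory}.
Cambridge Univ. Press, Cambridge.

\bibitem{CP}
Czerwinski, I. and Pott, A. (2023).
Sidon sets, sum-free sets and linear codes. arXiv:2304.07906.

\bibitem{Del}
Delsarte, P. (1973).
An algebraic approach to the association schemes of coding theory.
\emph{Philips Res. Rep. Suppl.} \textbf{10}.

\bibitem{DT}
Deng, L.-Y. and Tang, B. (1999).
Generalized resolution and minimum aberration criteria for Plackett--Burman and
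other nonregular factorial designs.
\emph{Statist. Sinica} \textbf{9} 1071--1082.

\bibitem{HKCSS}
Hammons, A. R., Jr., Kumar, P. V., Calderbank, A. R., Sloane, N. J. A. and
Sol\'e, P. (1994).
The $Z_4$-linearity of Kerdock, Preparata, Goethals, and related codes.
\emph{IEEE Trans. Inform. Theory} \textbf{40} 301--319.

\bibitem{HSS}
Hedayat, A. S., Sloane, N. J. A. and Stufken, J. (1999).
\emph{Orthogonal Arrays: Theory and Applications}. Springer, New York.

\bibitem{KWZ}
Kiermaier, M., Wassermann, A. and Zwanzger, J. (2015).
New upper bounds on binary linear codes and a $Z_4$-code with a
better-than-linear Gray image. arXiv:1503.03394.

\bibitem{MS}
MacWilliams, F. J. and Sloane, N. J. A. (1977).
\emph{The Theory of Error-Correcting Codes}. North-Holland, Amsterdam.

\bibitem{MT}
Mukerjee, R. and Tang, B. (2013).
A complementary set theory for quaternary code designs.
\emph{Ann. Statist.} \textbf{41} 2768--2785.

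\bibitem{Nyb}
Nyberg, K. (1991).
Perfect nonlinear S-boxes. In \emph{Advances in Cryptology, EUROCRYPT '91}.
\emph{Lecture Notes in Comput. Sci.} \textbf{547} 378--386. Springer, Berlin.

\bibitem{Phoa}
Phoa, F. K. H. (2012).
A code arithmetic approach for quaternary code designs and its application to
$(1/64)$th-fractions. \emph{Ann. Statist.} \textbf{40} 3161--3175.

\bibitem{PX}
Phoa, F. K. H. and Xu, H. (2009).
Quarter-fraction factorial designs constructed via quaternary codes.
\emph{Ann. Statist.} \textbf{37} 2561--2581.

\bibitem{Sid}
Sidelnikov, V. M. (1971).
On mutual correlation of sequences.
\emph{Soviet Math. Dokl.} \textbf{12} 197--201.

\bibitem{Xu}
Xu, H. (2005).
Some nonregular designs from the Nordstrom--Robinson code and their statistical
properties. \emph{Biometrika} \textbf{92} 385--397.

\bibitem{XPW}
Xu, H., Phoa, F. K. H. and Wong, W. K. (2009).
Recent developments in nonregular fractional factorial designs.
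\emph{Stat. Surv.} \textbf{3} 18--46.

\bibitem{XW}
Xu, H. and Wong, A. (2007).
Two-level nonregular designs from quaternary linear codes.
\emph{Statist. Sinica} \textbf{17} 1191--1213.

\bibitem{ZPMX}
Zhang, R., Phoa, F. K. H., Mukerjee, R. and Xu, H. (2011).
A trigonometric approach to quaternary code designs with application to
one-eighth and one-sixteenth fractions.
\emph{Ann. Statist.} \textbf{39} 931--955.

\end{thebibliography}

\end{document}
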